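\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\a{{\bf a}}
\def\1{\mathbf 1}
\def\D{\mathcal D}
\def\eps{\varepsilon}
\DeclareMathOperator{\Ran}{Ran}

\begin{document}

\title[Leray--Lions problems with integrable Neumann data]{Nonlocal Leray--Lions evolution problems with integrable Neumann data and no Poincar\'e inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Leray--Lions evolution problems with nonlocal Neumann conditions in metric random walk spaces are well posed for all integrable data, without any Poincar\'e inequality. The method also covers doubly nonlinear problems. Solutions of the Neumann problems are strong if $p\le2$, and also if the operator is homogeneous and the data do not depend on time. For every $p>2$ we construct a nonhomogeneous operator with a solution that is nowhere differentiable in $L^1$.
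\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction and preliminaries}

In a metric random walk space $[X,d,m]$, each point $x$ of a Polish space carries a probability measure $m_x$, the law of a jump from $x$. This setting contains both weighted graphs and $\R^N$ with an integrable kernel. Given $\Omega\subset X$, the points outside $\Omega$ from which one can jump into $\Omega$ form its $m$-boundary $\partial_m\Omega$, and $\Omega_m=\Omega\cup\partial_m\Omega$.

Our subject is the problem
\begin{equation}\label{N}
\left\{\begin{array}{ll}
u_t=\operatorname{div}_m\a u+f&\hbox{in }(0,T)\times\Omega,\\[4pt]
\mathcal N^{\a}_j u=\varphi&\hbox{in }(0,T)\times\partial_m\Omega,\\[4pt]
u(0)=u_0&\hbox{in }\Omega,
\end{array}\right.
\end{equation}
where $j\in\{1,2\}$ and
\begin{align*}
\operatorname{div}_m\a u(x)&=\int_X\a(x,y,u(y)-u(x))\,dm_x(y),\\
\mathcal N^{\a}_1u(x)&=-\int_{\Omega_m}\a(x,y,u(y)-u(x))\,dm_x(y),\\
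\mathcal N^{\a}_2u(x)&=-\int_{\Omega}\a(x,y,u(y)-u(x))\,dm_x(y).
\end{align*}
The model is $\a(x,y,r)=|r|^{p-2}r$, a nonlocal version of the parabolic $p$-Laplace equation with prescribed boundary flux. In the linear case $\mathcal N_1^{\a}$ is due to Gunzburger and Lehoucq \cite{GL}, and $\mathcal N_2^{\a}$ to Dipierro, Ros-Oton and Valdinoci \cite{DRV}. For problems in which the jumps stay in $\Omega$, see \cite{AMRT}.

Maz\'on, Solera and Toledo \cite{MST} studied \eqref{N} for Leray--Lions functions with $p$-growth, $f=0$ and $\varphi=\varphi(x)$, assuming that each $m_x$ is absolutely continuous with respect to a reversible measure $\nu$. They obtained a unique mild solution for $u_0\in L^{p'}(\Omega)$ in two situations. For $j=1$ they require $\varphi\in L^{p'}$ and a Poincar\'e inequality on $\Omega_m$. For $j=2$ they require $|\varphi(x)|\le Cm_x(\Omega)$. They showed that the solution is strong if $u_0$ lies in the domain of the generator and, when $\varphi=0$, for homogeneous operators such as the $p$-Laplacian.

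Solera and Toledo \cite{ST} went on to doubly nonlinear problems with nonlinear or dynamical boundary conditions. They assume that $\Omega_m$ is connected, that $m_x$ is not singular with respect to $\nu$, and that a generalised Poincar\'e inequality holds. They obtain mild solutions for $L^1$ data, and strong solutions under further integrability conditions. Poincar\'e inequalities also underlie the variational theory of stationary nonlocal Neumann problems; see Foghem and Kassmann \cite{FK}, Foghem \cite{Fo}, and Frerick, Huschens and Vu \cite{FHV}. For porous medium operators built on the linear Laplacian, an $\ell^1$ theory on arbitrary graphs has recently been developed in \cite{BHSW,BKSW}.

We show that neither a Poincar\'e inequality nor any condition on the data beyond integrability is needed. Our main result, Theorem~\ref{main}, says that \emph{for $j=1,2$ and all $u_0,f,\varphi\in L^1$, with $f$ and $\varphi$ allowed to depend on time, Problem~\eqref{N} has exactly one pointwise solution with no flux at infinity.} We do not assume absolute continuity of $m_x$, connectedness, or power growth of $\a$. In particular, the mild solutions of \cite{MST} always satisfy the equations almost everywhere. Integrability of $\varphi$ is necessary when $\varphi$ has a sign (Remark~\ref{necessary}), and uniqueness fails without the flux condition (Example~\ref{nonunique}). The result is deduced from Theorem~\ref{existence}, which solves the doubly nonlinear problems of \cite{ST} for $L^1$ data and both boundary operators, under connectedness and range conditions alone.

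We then ask whether $L^1$ data always produce strong solutions when $\a$ has $p$-growth. The answer is yes if $p\le2$. It is also yes if $\a$ is homogeneous and $f,\varphi$ do not depend on time (Theorem~\ref{strong}). For general $\a$ it is no, for every $p>2$ (Theorem~\ref{rough}).

The proofs rest on one quantity, the flux of a solution across a level $k$. It is bounded by the $L^1$ norms of the data. This forces the set where a monotone sequence of solutions blows up to be invariant under the walk, and that fact takes the place of the Poincar\'e inequality. Several other tools are borrowed. The flux condition is a nonlocal form of the condition defining renormalized solutions \cite{BM,AAB}. Viewing truncations as solutions with nearby data is an idea from \cite{DMOP,PPP,KR}. The two-parameter absorption is that of Ammar and Wittbold \cite{AW}, also used in \cite{MST}, and the scaling argument in Theorem~\ref{strong} is that of B\'enilan and Crandall \cite{BC}.

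\subsection{Metric random walk spaces}
A random walk on a Polish space $(X,d)$ is a family $m=(m_x)_{x\in X}$ of Borel probability measures depending measurably on $x$. The metric will play no further role. A $\sigma$-finite measure $\nu$ is \emph{reversible} if the measure $d(\nu\otimes m_x)(x,y)=dm_x(y)\,d\nu(x)$ on $X\times X$ is symmetric. For a Borel set $\Omega$ we abbreviate
$$\Gamma:=\partial_m\Omega=\{x\notin\Omega:m_x(\Omega)>0\},\qquad W:=\Omega_m,\qquad Z:=(0,T)\times W.$$

\begin{assumption}\label{as1}
The measure $\nu$ is reversible and $0<\nu(\Omega)\le\nu(W)<\infty$.
\end{assumption}

Integrals over subsets of $W$ and $Z$ are taken with respect to $\nu$ and $dt\otimes\nu$. We write $\|\cdot\|_q$ for the $L^q$ norm of a function on its domain.

\begin{example}\label{exJ}
If $J\ge0$ is radial and $\int_{\R^N}J=1$, Lebesgue measure is reversible for the walk $dm^J_x(y)=J(x-y)\,dy$.
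\end{example}

\begin{example}\label{exG}
Consider a connected countable graph, loops allowed, with symmetric weights $w_{xy}\ge0$ and $d_x=\sum_yw_{xy}\in(0,\infty)$. The measure $\nu(\{x\})=d_x$ is reversible for the walk $m_x(\{y\})=w_{xy}/d_x$.
\end{example}

\subsection{Two results from semigroup theory}
We use the following classical theorems. The second is a special case of the uniqueness of integral solutions.

\begin{theorem}[{\cite[Th\'eor\`eme 3.6]{Br}}]\label{brezis}
Let $H$ be a Hilbert space and let $\mathcal G:H\to[0,\infty]$ be convex and lower semicontinuous. If $\mathcal G(v_0)<\infty$ and $h\in L^2(0,T;H)$, then $v'+\partial\mathcal G(v)\ni h$, $v(0)=v_0$, has a unique solution in $W^{1,2}(0,T;H)$.
\end{theorem}

\begin{theorem}[\cite{Be}; see also the Appendix of \cite{AMRT}]\label{benilan}
Let $\mathcal A$ be accretive in $L^1(\Omega)$ and let $\tilde u$ be a mild solution of $\tilde u'+\mathcal A\tilde u\ni0$. Suppose that $u\in C([0,T];L^1(\Omega))$, $u(0)=\tilde u(0)$, and
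\begin{equation}\label{integral}
\|u(t)-z\|_1\le\|u(s)-z\|_1-\int_s^t\!\!\int_\Omega h\operatorname{sign}_0(u-z)
\end{equation}
for all $(z,h)\in\mathcal A$ and $s\le t$. Then $u=\tilde u$.
\end{theorem}

Recall also that an integrable function $v$ belongs to $W^{1,1}(0,T;L^1)$ if and only if $v(\cdot,x)\in W^{1,1}(0,T)$ for a.e.\ $x$ and $v_t$ is integrable in $(t,x)$. In that case $v_t=0$ a.e.\ on every set of the form $\{v(t,x)=c(x)\}$.

\section{The Neumann problem with integrable data}

\subsection{Leray--Lions operators and Neumann boundary operators}
Put $Q_1=W\times W$ and $Q_2=Q_1\setminus(\Gamma\times\Gamma)$. Fix $j\in\{1,2\}$ and let $\mu$ be the restriction of $\nu\otimes m_x$ to $Q_j$. This is a finite symmetric measure whose marginals are at most $\nu$. So whatever holds $\nu$-a.e.\ holds at both $x$ and $y$ for $\mu$-a.e.\ $(x,y)$.

\begin{assumption}\label{as2}
The function $\a(x,y,r)$ is measurable in $(x,y)$. For $\mu$-a.e.\ $(x,y)$, the map $\a(x,y,\cdot)$ is an increasing homeomorphism of $\R$ vanishing at $0$, and $\a(x,y,r)=-\a(y,x,-r)$ for all $r$. Finally,
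$$\bar\a_r:=\a(\cdot,\cdot,r)-\a(\cdot,\cdot,-r)\in L^1(\mu)\quad\hbox{for every }r>0.$$
\end{assumption}

The functions considered in \cite{MST,ST} are those which also satisfy, for some $1<p<\infty$ and $c,C>0$,
\begin{equation}\label{growth}
c|r|^{p-1}\le|\a(x,y,r)|\le C(1+|r|^{p-1}).
\end{equation}
We do not assume \eqref{growth} in this section. Write $\nabla u(x,y)=u(y)-u(x)$ and
$$A_u(x,y)=\a(x,y,\nabla u(x,y)),\qquad Lu(x)=-\int_{\{y:(x,y)\in Q_j\}}A_u(x,y)\,dm_x(y).$$
Reversibility gives $m_x(W)=1$ for a.e.\ $x\in\Omega$. Hence $Lu=-\operatorname{div}_m\a u$ in $\Omega$ and $Lu=\mathcal N_j^{\a}u$ in $\Gamma$. Since $A_u$ is antisymmetric, whenever $A_u\in L^1(\mu)$ we have
\begin{equation}\label{parts}
\int_BLu=\int_{(W\setminus B)\times B}A_u\,d\mu=\frac12\int A_u\nabla\1_B\,d\mu\qquad\hbox{for measurable }B\subset W.
\end{equation}

\subsection{Solutions with no flux at infinity}
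For measurable $u:Z\to\R$ and $k\ge0$, the \emph{fluxes across the levels $\pm k$} are
$$\Phi_u^\pm(k)=\int_0^T\!\!\int_{\{\pm u(t,x)\le k<\pm u(t,y)\}}|A_u|\,d\mu\,dt,\qquad\Phi_u=\Phi_u^++\Phi_u^-.$$
We say that $u$ has \emph{no flux at infinity} if
\begin{equation}\label{F}
\lim_{k\to\infty}\Phi_u(k)=0.
\end{equation}
This is automatic if $A_u\in L^1(dt\otimes\mu)$. For $K\ge k$, separating the pairs with $|u(t,y)|\le K$ from the others gives
\begin{equation}\label{split}
\1_{\{|u(t,x)|\le k\}}|A_u|\le\bar\a_{2K}+e_K,\qquad\|e_K\|_{L^1(dt\otimes\mu)}\le\Phi_u(K).
\end{equation}
Thus, under \eqref{F}, the integral defining $Lu$ converges absolutely a.e.\ in $Z$, and $\1_{\{|u|\le k\}}Lu\in L^1(Z)$ for every $k$.

We treat \eqref{N} as a case of a doubly nonlinear problem. Let $\gamma,\beta$ be maximal monotone graphs in $\R\times\R$ with $0\in\gamma(0)\cap\beta(0)$. Put $\gamma_x=\gamma$ for $x\in\Omega$ and $\gamma_x=\beta$ for $x\in\Gamma$. Split $W$ into a measurable dynamic part $D$ and a static part $S=W\setminus D$, and write $\D v=v_t$ on $D$ and $\D v=v$ on $S$. The problem is
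\begin{equation}\label{P}
\D v+Lu=g\ \hbox{ and }\ v\in\gamma_x(u)\ \hbox{ in }Z,\qquad v(0)=v_0\ \hbox{ in }D.
\end{equation}
By \emph{data} we always mean a pair $(v_0,g)\in L^1(D)\times L^1(Z)$ with $v_0(x)\in\overline{\Ran\gamma_x}$ a.e. The choices $D=W$, $D=\Omega$ and $D=\emptyset$ give, respectively, dynamical boundary conditions, nonlinear boundary conditions and the stationary problem. Problem~\eqref{N} corresponds to
\begin{equation}\label{choice}
D=\Omega,\qquad\gamma(r)=r,\qquad\beta(r)=0,\qquad g=f\hbox{ in }\Omega,\qquad g=\varphi\hbox{ in }\Gamma.
\end{equation}

Let $T_kr=\max\{-k,\min\{r,k\}\}$. The matching truncation of $v$ is the projection $v^k$ of $v$ onto $[\gamma_x^-(k),\gamma_x^+(k)]$, where the possibly infinite endpoints are
$$\gamma_x^+(k)=\sup\gamma_x((-\infty,k]),\qquad\gamma_x^-(k)=\inf\gamma_x([-k,\infty)).$$
If $v\in\gamma_x(u)$, then $v^k=v$ when $|u|\le k$ and $v^k=\gamma_x^\pm(k)$ when $\pm u>k$. In all cases $v^k\in\gamma_x(T_ku)$. For data, $\|v_0-v_0^k\|_1$ decreases to $0$ as $k\to\infty$.

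If $v\in\gamma_x(u)$ and $v\in W^{1,1}(0,T;L^1(D))$, then on $D$
\begin{equation}\label{chain}
\partial_t(v-\gamma_x^+(k))^+=\1_{\{u>k\}}v_t,\qquad\partial_tv^k=\1_{\{|u|\le k\}}v_t.
\end{equation}
Indeed, $\{v>\gamma_x^+(k)\}\subset\{u>k\}\subset\{v\ge\gamma_x^+(k)\}$ and $v_t=0$ a.e.\ on $\{v=\gamma_x^+(k)\}$. The level $-k$ is handled in the same way.

\begin{definition}\label{defP}
A \emph{solution} of \eqref{P} is a pair $(u,v)$, with $u:Z\to\R$ measurable, $v\in L^1(Z)$ and $v\in\gamma_x(u)$ a.e., such that:
\begin{enumerate}
\item[(i)] $u$ satisfies \eqref{F};
\item[(ii)] $v+Lu=g$ a.e.\ in $(0,T)\times S$;
\item[(iii)] on $D$ we have $v\in C([0,T];L^1(D))$, $v(0)=v_0$ and, for every $k>0$,
$$v^k\in W^{1,1}(0,T;L^1(D)),\qquad\partial_tv^k=\1_{\{|u|\le k\}}(g-Lu).$$
\end{enumerate}
\end{definition}

We call a solution \emph{bounded} if $u\in L^\infty(Z)$. By \eqref{chain}, for bounded $u$ conditions (i)--(iii) say exactly that $v\in W^{1,1}(0,T;L^1(D))$ and that \eqref{P} holds a.e. The next lemma reduces our estimates to this case.

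\begin{lemma}\label{trunc}
Let $(u,v)$ be a solution with data $(v_0,g)$. Then $(T_ku,v^k)$ is a bounded solution with data $(v_0^k,g^{(k)})$, where $g^{(k)}\to g$ in $L^1(Z)$.
\end{lemma}

\begin{proof}
Set $g^{(k)}=\D v^k+L(T_ku)$. Then
$$g^{(k)}=\1_{\{|u|\le k\}}g+\1_S\1_{\{|u|>k\}}v^k+\big(L(T_ku)-\1_{\{|u|\le k\}}Lu\big).$$
The first two terms tend to $g$ and $0$ in $L^1(Z)$. The last is the integral in $y$ of
$$\1_{\{|u(t,x)|\le k\}}A_u-A_{T_ku}.$$
This has modulus at most $|A_u|$, because $A_{T_ku}$ lies between $0$ and $A_u$. It vanishes if $u(t,x)$ and $u(t,y)$ lie in the same one of the intervals $(-\infty,-k)$, $[-k,k]$, $(k,\infty)$. So the last term has $L^1$ norm at most $2\Phi_u(k)$, which tends to $0$.
\end{proof}

\begin{theorem}\label{comparison}
Let $(u_i,v_i)$ be solutions with data $(v_{0,i},g_i)$, $i=1,2$, and let $\chi$ be the indicator of $\{u_1>u_2\}\cup\{v_1>v_2\}$. For $0\le t\le T$,
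\begin{multline}\label{kato}
\int_D(v_1-v_2)^+(t)+\int_0^t\!\!\int_S(v_1-v_2)^++\frac12\int_0^t\!\!\int|A_{u_1}-A_{u_2}|\,|\nabla\chi|\,d\mu\,ds\\
\le\int_D(v_{0,1}-v_{0,2})^++\int_0^t\!\!\int_W\chi\,(g_1-g_2).
\end{multline}
Moreover, the data determine $v$ and $\nabla u$ almost everywhere.
\end{theorem}

\begin{proof}
By monotonicity of $\gamma_x$, we have $u_1\ge u_2$ and $v_1\ge v_2$ where $\chi=1$. The reverse inequalities hold where $\chi=0$. Therefore
$$(A_{u_1}-A_{u_2})\nabla\chi=|A_{u_1}-A_{u_2}|\,|\nabla\chi|$$
and, for bounded solutions, $\chi\,\D(v_1-v_2)=\D\big((v_1-v_2)^+\big)$. Multiplying the difference of the equations by $\chi$ and using \eqref{parts} gives \eqref{kato} for bounded solutions.

In general, apply this to $(T_ku_i,v_i^k)$. At almost every point the truncated functions, and hence their indicator, agree with the original ones for large $k$. So \eqref{kato} follows from Lemma~\ref{trunc} and Fatou's lemma.

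If the data coincide, \eqref{kato} gives $v_1=v_2$. Then $L(T_ku_1)-L(T_ku_2)=g_1^{(k)}-g_2^{(k)}\to0$ in $L^1(Z)$. Integrating over $\{T_ku_1-T_ku_2>c\}$ and letting $k\to\infty$, we get
$$\int_0^T\!\!\int|A_{u_1}-A_{u_2}|\,|\nabla\1_{\{u_1-u_2>c\}}|\,d\mu\,dt=0\qquad\hbox{for every }c\in\mathbb Q.$$
As $\a(x,y,\cdot)$ is injective, $\nabla u_1=\nabla u_2$ a.e.\ for $dt\otimes\mu$.
\end{proof}

\begin{lemma}\label{balance}
Every solution satisfies, for $0\le t\le T$ and $k\ge0$,
\begin{gather}
\int_Dv(t)+\int_0^t\!\!\int_Sv=\int_Dv_0+\int_0^t\!\!\int_Wg,\label{mass}\\
\Phi_u^\pm(k)\le\|v_0-v_0^k\|_1\pm\iint_{\{\pm u>k\}}g.\label{tail}
\end{gather}
\end{lemma}

\begin{proof}
For a bounded solution, \eqref{mass} follows from $\int_WLu=0$. Integrating the equation over $\{u>k\}$ and using \eqref{parts} and \eqref{chain}, we find
$$\int_D(v(T)-\gamma_x^+(k))^++\iint_{\{u>k\}}\1_Sv+\Phi_u^+(k)=\int_D(v_0-\gamma_x^+(k))^++\iint_{\{u>k\}}g.$$
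The first two terms are nonnegative, which gives \eqref{tail} for $\Phi^+_u$. The case of $\Phi^-_u$ is symmetric. For a general solution, apply this to $(T_Ku,v^K)$ with $K>k$ and let $K\to\infty$, using Lemma~\ref{trunc} and monotone convergence.
\end{proof}

\begin{lemma}\label{stability}
Let $(u_n,v_n)$ be solutions whose data $(v_{0,n},g_n)$ converge to $(v_0,g)$ in $L^1(D)\times L^1(Z)$. Suppose that $u_n\to u$ a.e., with $u$ finite a.e. Then $v_n$ converges in $L^1(Z)$ to some $v$, and $(u,v)$ is a solution with data $(v_0,g)$.
\end{lemma}

\begin{proof}
By \eqref{kato}, $v_n$ converges in $L^1(Z)$ and in $C([0,T];L^1(D))$. The graphs are closed, so $v\in\gamma_x(u)$. By \eqref{tail},
$$\limsup_n\Phi_{u_n}(k)\le\eta(k):=2\|v_0-v_0^k\|_1+\iint_{\{|u|\ge k\}}|g|,$$
and $\eta$ decreases to $0$. Call $k$ \emph{regular} if $\{|u|=k\}$ is null; all but countably many $k$ are regular. Fatou's lemma gives $\Phi_u(k)\le\eta(k)$ for regular $k$. Applied again along regular levels decreasing to $k$, it gives the same bound for every $k$. Thus \eqref{F} holds.

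Let $k$ be regular. Then $\1_{\{|u_n(t,x)|\le k\}}A_{u_n}\to\1_{\{|u(t,x)|\le k\}}A_u$ a.e. This sequence is uniformly integrable by \eqref{split}, since $\eta(K)\to0$. Hence
$$\1_{\{|u_n|\le k\}}Lu_n\to\1_{\{|u|\le k\}}Lu\quad\hbox{in }L^1(Z).$$
This gives condition (ii) of Definition~\ref{defP}, and condition (iii) for regular $k$. For any other $k$, apply \eqref{chain} to $(T_Ku,v^K)$ with a regular $K>k$.
\end{proof}

\subsection{Existence for the doubly nonlinear problem}
We first add an absorption term.

\begin{lemma}\label{absorption}
Let $b(r)=\eps r^+-\delta r^-$ with $0<\eps,\delta\le1$. For any data $(v_0,g)$ there is a pair $(u,v)$, with $u\in L^1(Z)$, which is a solution with data $(v_0,g-b(u))$.
\end{lemma}

\begin{proof}
Put $\kappa=\min\{\eps,\delta\}$.

\noindent{\bf Step 1.} Suppose that the functions $\a(x,y,\cdot)$ are Lipschitz with a common constant $\Lambda-1$, that $v_0$ is bounded, and that $v_0=v_0^M$ and $|g|\le\kappa M$ for some $M>0$.

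For measurable $h$ with $|h|\le\Lambda M$, consider the uncoupled problem
$$\D v+\Lambda u=h,\qquad v\in\gamma_x(u),\qquad v(0)=v_0\ \hbox{ in }D.$$
On $S$ its solution is $u=(\Lambda I+\gamma_x)^{-1}h$. On $D$ it is given by Theorem~\ref{brezis} with $H=L^2(D)$ and $\mathcal G(v)=\Lambda\int_DG_x(v)$, where $\partial G_x=\gamma_x^{-1}$ and $G_x(0)=0$. Note that $0\le G_x(v_0)\le M|v_0|$. Write $u=\mathcal Rh$.

Multiplying the difference of two such equations by $\chi$, as in Theorem~\ref{comparison}, we obtain $\Lambda\|(\mathcal Rh_1-\mathcal Rh_2)^+\|_1\le\|(h_1-h_2)^+\|_1$. Integrating the equation over $\{u>M\}$ and using \eqref{chain} gives $\iint_{\{u>M\}}(\Lambda u-h)\le0$, so $u\le M$. Likewise $u\ge-M$.

Let $\mathcal K=\{z\in L^1(Z):|z|\le M\}$ and $Hz=\Lambda z-b(z)-Lz$. The choice of $\Lambda$ makes $H$ order preserving. Comparison with the constants $\pm M$ then gives $|Hz|\le(\Lambda-\kappa)M$ on $\mathcal K$. As in \cite{CT}, since $\int_WLz=0$,
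$$\|Hz_1-Hz_2\|_1\le\iint_Z\big(H(z_1\vee z_2)-H(z_1\wedge z_2)\big)\le(\Lambda-\kappa)\|z_1-z_2\|_1.$$
So $z\mapsto\mathcal R(g+Hz)$ is a strict contraction of $\mathcal K$ into itself. Its fixed point gives the required solution, with $|u|\le M$.

\noindent{\bf Step 2.} In general, let $v_{0,n}=(1-\frac1n)T_nv_0$. Its values lie in a compact subset of $\Ran\gamma$ on $D\cap\Omega$, and of $\Ran\beta$ on $D\cap\Gamma$. So $(v_{0,n},T_ng)$ satisfies the conditions of Step~1 for some $M_n$.

The Yosida approximations $\a_\lambda=(\a^{-1}+\lambda I)^{-1}$, taken in the variable $r$, satisfy Assumption~\ref{as2} and are $1/\lambda$-Lipschitz. They obey $|\a_\lambda|\le|\a|$ and converge to $\a$ locally uniformly in $r$ as $\lambda\downarrow0$. By dominated convergence we can choose $\lambda_n$ with
$$\int\sup_{|r|\le2M_n}|\a_{\lambda_n}-\a|\,d\mu\le\frac1n.$$
Apply Step~1 to $\a_{\lambda_n}$ and $(v_{0,n},T_ng)$. The resulting pair $(u_n,v_n)$ is a bounded solution for $\a$ itself, with data $(v_{0,n},g_n-b(u_n))$, where $\|g_n-T_ng\|_1\le T/n$. From \eqref{kato}, used in both orders,
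$$\kappa\|u_n-u_l\|_1\le\|v_{0,n}-v_{0,l}\|_1+\|g_n-g_l\|_1.$$
Hence a subsequence of $u_n$ converges in $L^1(Z)$ and a.e., and Lemma~\ref{stability} applies.
\end{proof}

We call $W$ \emph{connected} if $\mu((W\setminus B)\times B)=0$ forces $B$ or $W\setminus B$ to be $\nu$-null. For $j=1$ this holds when $W$ is $m$-connected in the sense of \cite{ST}. For $B\subset W$ let
$$R_B^+=\int_B\sup\Ran\gamma_x,\qquad R_B^-=\int_B\inf\Ran\gamma_x.$$
The \emph{upper range condition} is that one of the following holds:
\begin{enumerate}
\item[(a)] $R_W^+=+\infty$;
\item[(b)] $\int_Wg(t)<R_S^+$ for a.e.\ $t$;
\item[(c)] $D=W$ and $\int_Wv_0+\int_0^t\int_Wg<R_W^+$ for every $t\in[0,T]$.
\end{enumerate}
The \emph{lower range condition} is obtained by replacing $R^+$, $+\infty$ and $<$ with $R^-$, $-\infty$ and $>$.

\begin{theorem}\label{existence}
Let $(v_0,g)$ be data. Suppose either that $\Ran\gamma=\R$, or that $W$ is connected and both range conditions hold. Then \eqref{P} has a solution, and $v$ and $\nabla u$ are unique.
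\end{theorem}

\begin{proof}
Uniqueness was proved in Theorem~\ref{comparison}. When the upper range condition holds through (c), we may assume that
\begin{equation}\label{short}
\int_Wv_0+2\|g\|_1<R_W^+.
\end{equation}
Indeed, the inequality in (c) has a positive margin on $[0,T]$. Divide $[0,T]$ into finitely many intervals on each of which the $L^1$ norm of $2g$ is below this margin, and solve on them in turn. By \eqref{mass}, both \eqref{short} and the lower range condition hold at each restart.

Let $(u_{\eps,\delta},v_{\eps,\delta})$ be given by Lemma~\ref{absorption}, with $\eps,\delta\in\{1/n:n\ge1\}$. For two absorptions $b_1\ge b_2$ we have $\chi(b_1(u_1)-b_2(u_2))\ge(b_2(u_1)-b_2(u_2))^+$, so \eqref{kato} gives $u_1\le u_2$ and $v_1\le v_2$. Thus both functions increase as $\eps\downarrow0$ and decrease as $\delta\downarrow0$. With $\rho(k)=\|v_0-v_0^k\|_1$ and $u=u_{\eps,\delta}$, estimate \eqref{tail} yields
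\begin{align}
\Phi_u^+(k)+\eps\iint_{\{u>k\}}|u|&\le\rho(k)+\iint_{\{u>k\}}|g|,\label{up}\\
\Phi_u^-(k)+\delta\iint_{\{u<-k\}}|u|&\le\rho(k)+\iint_{\{u<-k\}}|g|.\label{down}
\end{align}
Taking $k=0$ shows that the absorption terms are bounded in $L^1(Z)$. By \eqref{kato}, applied with the zero solution, so are the $v_{\eps,\delta}$.

\noindent{\bf Step 1: the limit $\eps\downarrow0$.} We have $u_{\eps,\delta}\uparrow u_\delta\in(-\infty,+\infty]$. Also $u_{\eps,\delta}^-\to u_\delta^-$ and $v_{\eps,\delta}\uparrow v_\delta$ in $L^1(Z)$. We claim that $u_\delta$ is finite a.e.\ if $\delta$ is small.

Let $B_t=\{x:u_\delta(t,x)=+\infty\}$. If $u_\delta(t,x)\le k$ and $y\in B_t$, the integrand of $\Phi^+_{u_{\eps,\delta}}(k)$ tends to $+\infty$ at $(t,x,y)$. These fluxes are bounded by \eqref{up}. Fatou's lemma, for each integer $k\ge0$, therefore gives
\begin{equation}\label{invariant}
\mu((W\setminus B_t)\times B_t)=0\quad\hbox{for a.e. }t.
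\end{equation}
Moreover, $v_\delta(t,x)=\sup\Ran\gamma_x$ on $B_t$.

If $\Ran\gamma=\R$, then $B_t\cap\Omega$ is null for a.e.\ $t$, because $v_\delta$ is integrable. Now \eqref{invariant} gives $\int_{B_t}m_x(\Omega)\,d\nu(x)=0$. Since $m_x(\Omega)>0$ on $\Gamma$, the set $B_t$ is null, as claimed.

In the connected case, \eqref{invariant} shows that $B_t$ is null or has full measure. Let $I$ be the set of times at which it has full measure, and suppose that $|I|>0$. Put
$$\mathcal M(t)=\int_Dv_\delta(t),\qquad\psi(t)=\int_W(g+\delta u_\delta^-)(t)-\int_Sv_\delta(t).$$
In \eqref{mass} for $(u_{\eps,\delta},v_{\eps,\delta})$, drop the term $-\eps u_{\eps,\delta}^+$ and pass to the limit. This gives
\begin{equation}\label{massineq}
\mathcal M(t)-\mathcal M(s)\le\int_s^t\psi
\end{equation}
for $s<t$ outside a null set. It also holds for $s=0$, with $\mathcal M(0)=\int_Dv_0$. For a.e.\ $t\in I$ we have $\mathcal M(t)=R_D^+$ and $\psi(t)=\int_Wg(t)-R_S^+$. Each form of the upper range condition now gives a contradiction.

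Condition (a) contradicts $v_\delta\in L^1(Z)$. Under (b), let $t\downarrow s$ within $I$ in \eqref{massineq}, where $s\in I$ is a density point of $I$ and a Lebesgue point of $\psi$. We get $\psi\ge0$ a.e.\ in $I$, contrary to (b). Under (c), \eqref{massineq} and \eqref{down} give, for a.e.\ $t\in I$,
$$R_W^+=\mathcal M(t)\le\int_Wv_0+2\|g\|_1+\rho(k)+\delta kT\nu(W).$$
This contradicts \eqref{short} if $k$ is chosen large and then $\delta$ is small. The claim is proved.

By \eqref{up},
$$\eps\|u_{\eps,\delta}^+\|_1\le\eps kT\nu(W)+\rho(k)+\iint_{\{u_\delta>k\}}|g|.$$
Letting $\eps\to0$ and then $k\to\infty$, we see that $\eps u_{\eps,\delta}^+\to0$ in $L^1(Z)$. By Lemma~\ref{stability}, $(u_\delta,v_\delta)$ is a solution with data $(v_0,g+\delta u_\delta^-)$.

\noindent{\bf Step 2: the limit $\delta\downarrow0$.} Now $u_\delta\downarrow u\in[-\infty,+\infty)$ and $v_\delta\downarrow v$ in $L^1(Z)$. By \eqref{tail}, estimate \eqref{down} holds for $u_\delta$. As before, the sets $B_t=\{u(t,\cdot)=-\infty\}$ satisfy \eqref{invariant}, and $v=\inf\Ran\gamma_x$ on them. Dropping the term $\delta u_\delta^-\ge0$ from \eqref{mass} gives
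$$\int_Dv(t)-\int_Dv(s)\ge\int_s^t\Big(\int_Wg-\int_Sv\Big)$$
for $s<t$ outside a null set, and also for $s=0$ with $v(0)=v_0$.

If $\Ran\gamma=\R$, or in cases (a) and (b) of the lower range condition, the argument of Step~1 with signs reversed shows that $u$ is finite a.e. In case (c), the last inequality gives $\int_Wv(t)>R_W^-$ for a.e.\ $t$. So $B_t$ cannot have full measure, and again $u$ is finite a.e. Finally, \eqref{down} gives $\delta u_\delta^-\to0$ in $L^1(Z)$, and Lemma~\ref{stability} shows that $(u,v)$ solves \eqref{P}.
\end{proof}

\begin{remark}
If $D=\emptyset$ and $g=g(x)$, all the functions constructed above are independent of $t$. So, on a connected $W$, the stationary problem $\gamma_x(u)+Lu\ni g$ has an a.e.\ solution for every $g\in L^1(W)$ with $R_W^-<\int_Wg<R_W^+$. By \eqref{mass}, the corresponding non-strict inequalities are necessary, both here and in (c) when $D=W$.
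\end{remark}

\subsection{Neumann conditions of Gunzburger--Lehoucq and of Dipierro--Ros-Oton--Valdinoci type}
For Problem~\eqref{N} the equation needs no truncation.

\begin{definition}\label{defN}
A \emph{solution} of \eqref{N} is a measurable function $u:Z\to\R$ with no flux at infinity such that $u|_\Omega\in C([0,T];L^1(\Omega))$, $u(\cdot,x)\in W^{1,1}(0,T)$ for a.e.\ $x\in\Omega$, and the three equations in \eqref{N} hold a.e. It is \emph{strong} if $u|_\Omega\in W^{1,1}(\tau,T;L^1(\Omega))$ for every $\tau\in(0,T)$.
\end{definition}

\begin{theorem}\label{main}
Let Assumptions~\ref{as1} and~\ref{as2} hold and let $j\in\{1,2\}$. For all
$$u_0\in L^1(\Omega),\qquad f\in L^1((0,T)\times\Omega),\qquad\varphi\in L^1((0,T)\times\partial_m\Omega),$$
Problem~\eqref{N} has exactly one solution. If $u_i$ is the solution for $(u_{0,i},f_i,\varphi_i)$, $i=1,2$, then
\begin{equation}\label{contraction}
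\int_\Omega(u_1-u_2)^+(t)\le\int_\Omega(u_{0,1}-u_{0,2})^++\int_0^t\!\!\int_\Omega(f_1-f_2)^++\int_0^t\!\!\int_{\partial_m\Omega}(\varphi_1-\varphi_2)^+,
\end{equation}
and ordered data give solutions that are ordered a.e.\ in $(0,T)\times\Omega_m$. If $f_1=f_2$ and $\varphi_1=\varphi_2$, then
\begin{equation}\label{Lq}
\|(u_1-u_2)^+(t)\|_{L^q(\Omega)}\le\|(u_{0,1}-u_{0,2})^+\|_{L^q(\Omega)}\qquad\hbox{for }1\le q\le\infty.
\end{equation}
Under the hypotheses of \cite{MST}, $u|_\Omega$ is the mild solution obtained there.
\end{theorem}

\begin{proof}
\emph{Existence.} With the choice \eqref{choice} we have $\Ran\gamma=\R$, so Theorem~\ref{existence} provides a solution $(u,u\1_\Omega)$ of \eqref{P}. We must remove the truncation from Definition~\ref{defP}(iii). On $\Omega$ let $\theta_k=T_{k+1}u-T_ku$, so that
$$\partial_t\theta_k=\1_{\{k<|u|\le k+1\}}(f-Lu).$$
If $k<|u(t,x)|\le k+1$, then either $|\nabla u(t,x,y)|\le1$, or one of the pairs $(x,y)$, $(y,x)$ contributes to $\Phi_u(k)+\Phi_u(k+1)$. Hence
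\begin{multline*}
\int_\Omega\operatorname*{ess\,sup}_{0<t<T}|\theta_k|\le\nu(\{|u_0|>k\})+\iint_{\{|u|>k\}}|g|\\
+\Phi_u(k)+\Phi_u(k+1)+\int_0^T\!\!\int_{\{|u(t,x)|>k\}}\bar\a_1\,d\mu\,dt.
\end{multline*}
The right-hand side tends to $0$. So for a.e.\ $x\in\Omega$ there is an integer $k$ with $|\theta_k(t,x)|<1$, that is, $|u(t,x)|<k+1$, for a.e.\ $t$. Then $u(\cdot,x)=T_{k+1}u(\cdot,x)\in W^{1,1}(0,T)$, and $u_t=f-Lu$ a.e.

\emph{Comparison and uniqueness.} Conversely, let $u$ satisfy Definition~\ref{defN}. Then $\partial_tT_ku=\1_{\{|u|\le k\}}(f-Lu)$ on $\Omega$, which is integrable by \eqref{split}. So $(u,u\1_\Omega)$ satisfies Definition~\ref{defP}, and \eqref{contraction} follows from \eqref{kato}.

If the first data lie below the second, \eqref{kato} gives $u_1\le u_2$ on $\Omega$ and $|A_{u_1}-A_{u_2}||\nabla\chi|=0$ a.e. This product is positive whenever $x\in\Gamma$, $u_1(t,x)>u_2(t,x)$ and $y\in\Omega$. As $m_x(\Omega)>0$ on $\Gamma$, we get $u_1\le u_2$ a.e.\ on $\Gamma$ as well. Uniqueness follows.

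\emph{The $L^q$ estimate.} For $c\ge0$, the function $u_2+c$ is the solution for $(u_{0,2}+c,f_2,\varphi_2)$. So \eqref{contraction} gives
$$\int_\Omega(u_1-u_2-c)^+(t)\le\int_\Omega(u_{0,1}-u_{0,2}-c)^+.$$
The cases $q=1,\infty$ of \eqref{Lq} are immediate. For the others, integrate against $q(q-1)c^{q-2}\,dc$ on $(0,\infty)$.

\emph{Mild solutions.} Let $\mathcal A$ be the accretive operator that \cite{MST} associates with \eqref{N}. By its definition, if $(z,h)\in\mathcal A$, then $z$ has an extension to $W$ with $A_z\in L^1(\mu)$, $Lz=h$ in $\Omega$ and $Lz=\varphi$ in $\Gamma$. This is a time-independent solution for $(z,h,\varphi)$. Applying \eqref{kato} to $u$ and $z$ on $[s,t]$, in both orders, gives \eqref{integral}. Theorem~\ref{benilan} concludes the proof.
\end{proof}

\begin{remark}\label{necessary}
Suppose that $u_0,f\in L^1$, that $\varphi\ge0$ is only measurable, and that \eqref{N} has a solution. By antisymmetry, $\big|\iint_{\{|u|\le k\}}Lu\big|\le\Phi_u(k)$. The equations then give
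$$\int_0^T\!\!\int_\Gamma\1_{\{|u|\le k\}}\varphi\le\Phi_u(k)+\|u(T)\|_{L^1(\Omega)}+\|u_0\|_1+\|f\|_1.$$
Letting $k\to\infty$ shows that $\varphi$ must be integrable.
\end{remark}

\begin{remark}\label{infinite}
For $j=2$, the condition $\nu(\Omega_m)<\infty$ in Theorem~\ref{main}, and in Theorem~\ref{strong} below, can be relaxed to $\nu(\Omega)<\infty$. On $\Gamma$, replace $m_x$ by $m_x(\cdot\cap\Omega)/m_x(\Omega)$, $\nu$ by $m_{(\cdot)}(\Omega)\nu$, and $\varphi$ by $\varphi/m_{(\cdot)}(\Omega)$. This changes neither $\mu$, nor the problem, nor the $L^1$ norm of the boundary datum. The new measure of $W$ is at most $2\nu(\Omega)$.
\end{remark}

\section{Particular cases}

\subsection{Strong solutions for operators with $p$-growth}

\begin{theorem}\label{strong}
Assume \eqref{growth} and let $u$ be the solution given by Theorem~\ref{main}.
\begin{enumerate}
\item[(i)] If $p\le2$, then $u\in W^{1,1}(0,T;L^1(\Omega))$.
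\end{enumerate}
Suppose now that $p>2$ and that $f$ and $\varphi$ do not depend on $t$.
\begin{enumerate}
\item[(ii)] If $u_0\in L^{p-1}(\Omega)$, then $u\in W^{1,\infty}(0,T;L^1(\Omega))$.
\item[(iii)] If $\a(x,y,\lambda r)=\lambda^{p-1}\a(x,y,r)$ for all $\lambda>0$, then $u$ is strong for every $u_0\in L^1(\Omega)$, and for a.e.\ $t$
$$\|u_t(t)\|_{L^1(\Omega)}\le\frac{2\|u_0\|_{L^1(\Omega)}}{(p-2)t}+\frac p{p-2}\Big(\|f\|_{L^1(\Omega)}+\|\varphi\|_{L^1(\partial_m\Omega)}\Big).$$
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $z\in L^\infty(W)$ and $B=\Gamma\cap\{z\ge0\}$. Since $A_z\ge0$ on $(\Gamma\setminus B)\times B$, \eqref{parts} gives $\int_{\Omega\times B}A_z\,d\mu\le\int_BLz$. On $\Omega\times B$ we have $A_z\ge-C(1+|z(x)|^{p-1})$. Thus
$$\int_{\Omega\times B}|A_z|\,d\mu\le\int_B|Lz|+2C\int_\Omega(1+|z|^{p-1}).$$
The set $\Gamma\setminus B$ is treated symmetrically, and on $\Omega\times\Omega$ we use \eqref{growth} directly. For a constant $C'=C'(C,p)$, we obtain
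$$\int_{\Omega\times W}|A_z|\,d\mu\le\int_\Gamma|Lz|+C'\int_\Omega(1+|z|^{p-1}).$$
Take $z=T_ku(t)$, for which $Lz=g^{(k)}(t)$ on $\Gamma$, and integrate in $t$. By Lemma~\ref{trunc}, and since $p-1\le1$, the right-hand side stays bounded as $k\to\infty$. By Fatou's lemma, $u_t=f-Lu\in L^1((0,T)\times\Omega)$.

In (ii) and (iii) the solution exists for all $t\ge0$. Since $u(\cdot,x)$ is absolutely continuous for a.e.\ $x$, it suffices to bound $\|u_t(t)\|_{L^1(\Omega)}$. By Fatou's lemma, for a.e.\ $t$ this norm is at most
$$\liminf_{h\downarrow0}\,h^{-1}\|u(t+h)-u(t)\|_{L^1(\Omega)}.$$

(ii) Extend $u_0$ by zero to a function $z$ on $W$. Then $A_z\in L^1(\mu)$, so $z$ is a time-independent solution with right-hand side $Lz\in L^1(W)$. Two applications of \eqref{contraction} give
$$\|u(t+h)-u(t)\|_{L^1(\Omega)}\le\|u(h)-u_0\|_{L^1(\Omega)}\le h\|g-Lz\|_{L^1(W)}.$$

(iii) Let $\alpha=1/(p-2)$, $\lambda>1$ and $G=\|g\|_{L^1(W)}$. The function $\lambda^\alpha u(\lambda t)$ is the solution with data $(\lambda^\alpha u_0,\lambda^{\alpha+1}g)$. By \eqref{contraction},
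\begin{multline*}
\|u(\lambda t)-u(t)\|_{L^1(\Omega)}\le(\lambda^\alpha-1)\|u_0\|_1+(\lambda^{\alpha+1}-1)tG\\
+(\lambda^\alpha-1)(\|u_0\|_1+\lambda tG).
\end{multline*}
Divide by $(\lambda-1)t$ and let $\lambda\downarrow1$.
\end{proof}

\subsection{Nonsingular kernels in $\R^N$}
In the setting of Example~\ref{exJ}, Theorems~\ref{main} and~\ref{strong} and Remark~\ref{infinite} give the following.

\begin{theorem}
Let $\Omega\subset\R^N$ be a nonempty bounded open set, $1<p<\infty$ and $\a(x,y,r)=|r|^{p-2}r$. If $j=1$, assume that $J$ has compact support. For all $u_0,f\in L^1(\Omega)$ and $\varphi\in L^1(\partial_{m^J}\Omega)$, Problem~\eqref{N} has a unique solution, and it is strong.
\end{theorem}

If $J$ is continuous and compactly supported with $J(0)>0$, then $m^J_x(\Omega)$ is not essentially bounded away from zero on $\partial_{m^J}\Omega$. So for $j=2$ even the datum $\varphi\equiv1$ lies outside the class treated in \cite{MST}.

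\subsection{Weighted graphs}
Two graphs as in Example~\ref{exG} mark the limits of our results. The first shows that \eqref{F} cannot be dropped from Definition~\ref{defN}, even when $p=2$.

\begin{example}\label{nonunique}
Let $j=1$ and $\a(x,y,r)=|r|^{p-2}r$. On $\{0,1,2,\dots\}$ take the weights
$$w_{0,n}=2^{-np},\qquad w_{n,n+1}=(1-2^{-n})2^{-n(p-1)}\qquad(n\ge1),$$
and let $\Omega=\{0\}$. Then $\nu$ is finite and $\Gamma=\{1,2,\dots\}$. Define $u(t,0)=t/d_0$ and $u(t,n)=t/d_0+2^n$ for $n\ge1$. We have $d_0\operatorname{div}_m\a u(t,0)=\sum_{n\ge1}2^{-n}=1$ and
$$-d_n\,\mathcal N_1^{\a}u(t,n)=(1-2^{-n})-(1-2^{1-n})-2^{-n}=0.$$
So $u$ is a nonzero pointwise solution with zero data, smooth in time. Its mass comes from infinity: $\Phi_u(k)=T$ for all large $k$.
\end{example}

The second graph shows that Theorem~\ref{strong}(i) fails for every $p>2$, and that homogeneity cannot be dropped from (iii). We make $\a$ linear on a sequence of intervals, so that rapid oscillations can travel along a path with little damping.

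\begin{theorem}\label{rough}
Let $p>2$. There exist a connected locally finite graph of finite measure, a set $\Omega$, a function $\a=\a(r)$ satisfying Assumption~\ref{as2} and \eqref{growth}, and $u_0\in L^1(\Omega)$, such that the solution of \eqref{N} with $f=0$ and $\varphi=0$ satisfies, for $j=1,2$,
$$\limsup_{h\downarrow0}\frac{\|u(t+h)-u(t)\|_{L^1(\Omega)}}h=\infty\qquad\hbox{for every }t\ge0.$$
\end{theorem}

\begin{proof}
Let $\a$ be the odd continuous function with $\a(r)=r^{p-1}$ on $[0,1]$ which, for $k=0,1,\dots$, equals $8^{k(p-2)}r$ on $[8^k,4\cdot8^k]$ and is affine on $[4\cdot8^k,8^{k+1}]$. It is strictly increasing and $\a(8^k)=8^{k(p-1)}$, so \eqref{growth} holds.

\noindent{\bf Step 1: the graph.} For $n\ge1$ put $\ell=\ell_n=4^n$ and $\kappa=\kappa_n=\ell^{-7/2}$. Choose an integer $K_n$ with $8^{K_n(p-2)}\ge4\ell^2$. Let $P_n$ be a path with vertices $x_{n,k}$, $K_n\le k<K_n+\ell^3$. Prescribe the measure $d_{x_{n,k}}=\kappa8^{-k}$, and give the edge between $x_{n,k-1}$ and $x_{n,k}$ the weight $\kappa\ell^28^{-k(p-1)}$. This weight is at most a quarter of the measure of either endpoint.

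Join the last vertex $x$ of $P_n$ to the first vertex $y$ of $P_{n+1}$. With $d=\min\{d_x,d_y\}$, choose the weight so that
$$0<w_{xy}\le d/4,\qquad w_{xy}\,\a(3/d)\le\kappa_{n+1}.$$
Attach one further vertex $o$ to the first vertex of $P_1$, with weight a quarter of the measure of that vertex. Finally, add a loop at each $x_{n,k}$ so that its total weight equals the prescribed measure. Let $\Omega=\bigcup_nP_n$. Then $\partial_m\Omega=\{o\}$, and the boundary condition says that the edge at $o$ carries no flux.

\noindent{\bf Step 2: approximate solutions.} Let $\xi=2\pi/\ell$ and
$$\lambda=\ell^2(e^{i\xi}-1)\big(1-\tfrac18e^{-i\xi}\big)=\ell^2\big(-\tfrac98(1-\cos\xi)+\tfrac78\,i\sin\xi\big).$$
Then $-23\le\operatorname{Re}\lambda\le0$ and $0<h_n:=\pi/\operatorname{Im}\lambda\le1/\ell$. For $k\in\mathbb Z$ define
$$q_k(t)=\tfrac52+\tfrac12\operatorname{Re}e^{\lambda t+ik\xi}\in[2,3],\qquad F_k=\kappa\ell^2\big(q_k-\tfrac18q_{k-1}\big)\in[0,3\kappa\ell^2].$$
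The choice of $\lambda$ gives $\kappa q_k'=F_{k+1}-F_k$. Set $U_n(t,x_{n,k})=8^kq_k(t)$. The difference
$$U_n(t,x_{n,k})-U_n(t,x_{n,k-1})=8^k\big(q_k-\tfrac18q_{k-1}\big)$$
lies in $[8^k,4\cdot8^k]$. So $\a$ of this difference, multiplied by the weight of the edge, equals $F_k$.

Regard $P_n$ as a graph on its own, with the outgoing edges turned into loops and with empty boundary. There $U_n$ solves \eqref{N} with a source supported at the two endpoints, whose $L^1(P_n)$ norm is at most $6\kappa\ell^2$ at each time.

\noindent{\bf Step 3: the solution.} Let $u_0=U_n(0)$ on each $P_n$. Then $\|u_0\|_1\le3\sum_n\ell_n^{-1/2}=3$, so $\|u(t)\|_{L^1(\Omega)}\le3$ by \eqref{contraction}. By the choice of the joining weights, $u|_{P_n}$ solves \eqref{N} on $P_n$ with a source of norm at most $2\kappa_n$ at each time. Applying \eqref{contraction} on $P_n$, we get
$$\|u(t)-U_n(t)\|_{L^1(P_n)}\le8t\kappa\ell^2=8t\ell^{-3/2}.$$
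On the other hand, $e^{\lambda h_n}$ is a negative real number. Also, summing over the $\ell^3$ indices of $P_n$,
$$\sum_k|\cos(\theta+k\xi)|\ge\sum_k\cos^2(\theta+k\xi)=\ell^3/2\qquad\hbox{for every }\theta.$$
Therefore
$$\|U_n(t+h_n)-U_n(t)\|_{L^1(P_n)}\ge\tfrac14\kappa\ell^3e^{-23t}=\tfrac14e^{-23t}\ell^{-1/2}.$$
For fixed $t$ and large $n$ it follows that
$$\frac{\|u(t+h_n)-u(t)\|_{L^1(\Omega)}}{h_n}\ge\tfrac14e^{-23t}\ell_n^{1/2}-8(2t+1)\ell_n^{-1/2},$$
which tends to infinity.
\end{proof}

\begin{remark}
For $p>2$ and nonhomogeneous $\a$, we do not know whether $u_0\in L^q(\Omega)$ with $1<q<p-1$ is enough for the solution to be strong when $f$ and $\varphi$ are independent of time.
\end{remark}

\end{document}
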